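\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{{\rm e}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
\begin{document}

\begin{center}
{\Large\bf The Randall-Sundrum Wall as a Superposition of Kinks\\
and\\
the Convergence Problem of its Series Solution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.7cm}
\noindent{\large Abstract}\\
The flat domain wall of 5D gravity with the quartic Higgs potential is studied for an arbitrary strength of gravity. We prove that the Higgs profile is exactly a {\it positive superposition} of shifted $\tanh$ kinks of one common thickness $1/k_*$. This settles the convergence of Ichinose's series solution in powers of $\tanh ky$. The series and its boundary conditions converge if and only if $k>k_*/2$. The convergence is geometric only for $k=k_*$, with a ratio below the optimal universal bound $\tanh^2(\pi/2)$. The fine-tuned cosmological constant is shown to be $\La=-\la v_0^6/(4v_0^2+\beta M^3)$ with $6<\beta<27/4$, and both numbers are best possible. Two-sided bounds on the thickness and on the 4D Planck mass follow.

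\vspace{0.4cm}
\noindent PACS NO: 04.50.+h, 11.10.Kk, 11.27.+d, 02.30.Hq

\section{Introduction}

The Randall-Sundrum (RS) approach to the mass hierarchy \cite{RS1,RS2} rests on a wall in 5D anti de Sitter space. If the wall is to be a solution of the field equations, the simplest source is a scalar field with the quartic Higgs potential. Without gravity this gives the kink $\tanh ky$. With gravity no closed form is known. The standard exact thick walls \cite{DFGK,Gremm,KT,DFM} are obtained by choosing a superpotential or a profile and computing the potential afterwards. A $\tanh$ profile, for example, requires a sextic potential.

Ichinose \cite{I1} kept the quartic potential and expanded the wall in odd powers of $\tanh ky$. He found recursion relations for the coefficients and the range $-\la v_0^4/4<\La<0$ for the cosmological constant. Convergence was deduced from an assumption on the coefficients, and it was later tested numerically with seven terms \cite{I3}. The question matters because the boundary conditions are imposed at $\tanh ky=1$, where the expansion variable is not small. We answer it for all values of the parameters. The new results are the following.
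\begin{enumerate}
\item[1)] The wall is holomorphic in the strip $|\im y|<\pi/2k_*$ and in no wider one, where $2k_*$ is the decay rate of its tail. The Higgs profile is the average of the kinks $v_0\tanh k_*(y-a)$ over a bounded probability density (\ref{super}). The centers obey the optimal bound $k_*|a|<\pi/2$.
\item[2)] Ichinose's series converges, boundary conditions included, exactly when $k>k_*/2$. We find the large-order behaviour of the Higgs coefficients for each such $k$, (\ref{alg}) and (\ref{mom}). For $k=k_*$ they are all positive, and $N$ terms give the profile with a relative error below $0.842^N$, whatever the strength of gravity (\ref{err}). The assumption made in \cite{I1} never holds.
\item[3)] The cosmological constant is confined to a window whose ends differ by a factor less than $9/8$, with optimal constants (\ref{Lbound}). The thickness and the 4D Planck mass are also bounded from both sides, (\ref{kbound}) and (\ref{planck}).
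\end{enumerate}

The quartic model has been examined by several other methods. Numerical solutions are given in \cite{I2,I3}. Lee and l'Yi \cite{LY} described the wall as a critical flow line in a phase plane and computed the tuning perturbatively. The tuning for a general potential is discussed in \cite{BM}. The first orders of the weak-gravity expansion are obtained in \cite{AAN}, where the argument of $\tanh$ is rescaled with the coupling. Adapting the expansion variable to the asymptotic behaviour is also a known device for other nonlinear equations \cite{NRBSW}. To our knowledge, neither the superposition formula nor a proof of convergence has been given before. Our main tool is a pair of inequalities which the field equations preserve in the complex $y$-plane.

The model is set up in Sec.2, and the real solution is constructed in Sec.3. In Sec.4 we continue it to complex $y$ and derive the superposition formula. The bounds on the parameters are proved in Sec.5 and the convergence is decided in Sec.6. Sec.7 treats the Planck mass and compares the results with published values. We conclude in Sec.8.

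\section{Model set-up}

In the conventions of \cite{I1} the action and the line element are
\begin{gather}
\int d^5X\sqrt{-G}\Big(-\frac12M^3\hat R-\frac12G^{AB}\partial_A\Phi\partial_B\Phi-V\Big),\quad
V=\frac\la4(\Phi^2-v_0^2)^2+\La ,\\
ds^2=\e^{-2\si(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2 ,
\end{gather}
with $M,\la,v_0>0$. For $\Phi=\Phi(y)$ the field equations are
\begin{equation}
6M^3\si_y^2=\frac12\Phi_y^2-V,\qquad 3M^3\si_{yy}=\Phi_y^2 .
\label{field}
\end{equation}
By a {\it wall} we mean a solution on the whole axis with $\Phi_y>0$ and $\Phi(\pm\infty)=\pm v_0$, normalized by $\Phi(0)=\si(0)=0$. The series of \cite{I1} and its boundary conditions are
\begin{gather}
\si_y=k\sum_{n\ge0}\hat c_n\,t^{2n+1},\qquad
\Phi=v_0\sum_{n\ge0}\hat d_n\,t^{2n+1},\qquad t=\tanh ky,
\label{series}\\
k\sum_{n\ge0}\hat c_n=\om\equiv\sqrt{\frac{-\La}{6M^3}},\qquad \sum_{n\ge0}\hat d_n=1 .
\label{bc}
\end{gather}
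Here $\hat c_n=c_{2n+1}/(2n+1)!$ and $\hat d_n=d_{2n+1}/(2n+1)!$ in the notation of \cite{I1}. The assumption made there is that $c_{2n+1}/c_1$ and $d_{2n+1}/d_1$ stay bounded.

We pass to dimensionless quantities by
\begin{gather}
m=\sqrt{\frac\la2}\,v_0,\qquad z=my,\qquad \Phi=v_0u,\qquad \si_y=\frac{\ga m}4H,\nonumber\\
\ga=\sqrt{\frac{4v_0^2}{3M^3}},\qquad h^2=-\frac{4\La}{\la v_0^4}.
\end{gather}
The parameter $\ga$ measures the strength of gravity and is arbitrary. With $'=d/dz$ and $S\equiv1-u^2$, (\ref{field}) becomes
\begin{gather}
u'=p,\qquad p'=\ga Hp-2uS,\qquad H'=\ga p^2,
\label{sys}\\
p^2=S^2+H^2-h^2 .
\label{con}
\end{gather}
The flow (\ref{sys}) preserves the constraint (\ref{con}). The function $\psi=\e^{-4\si}$ satisfies
\begin{equation}
\psi'=-\ga H\psi,\qquad (\psi p)'=-2uS\psi,\qquad \psi''=\ga^2(h^2-S^2)\psi .
\label{psi}
\end{equation}

\section{The wall on the real axis}

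We first show that, for given $\la,v_0,M$, exactly one $\La$ admits a wall. This preliminary step makes the phase-plane picture of \cite{LY} precise.

On a wall $H$ increases. By (\ref{con}), $p$ then has limits at $z=\pm\infty$, and they vanish because $u$ is bounded. Hence $h^2>0$ and $H(\pm\infty)=\pm h$, where we take $h>0$. On the surface (\ref{con}) the point $(u,p,H)=(1,0,h)$ is a saddle with exponents $-2\ka$ and $2/\ka$, where
\begin{equation}
\ka^2+\frac12\ga h\ka=1,\qquad 0<\ka<1 .
\label{kappa}
\end{equation}
The stable curve of the saddle is analytic and depends continuously on $h$ \cite{CL}. The flow on it is one-dimensional and can be linearized analytically. On the branch $u<1$ the solution is therefore, for large $\re z$, a convergent power series with real coefficients in $\zeta=\e^{-2\ka z}$:
\begin{equation}
u=1-A\zeta+O(\zeta^2),\quad p=2\ka A\zeta+O(\zeta^2),\quad H=h+O(\zeta^2),\quad A>0 .
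\label{tail}
\end{equation}

{\it Existence.} Take $0<h<1$ and follow this branch towards decreasing $z$. While $u$ and $H$ are positive, the orbit is bounded and $p>0$ by the second equation of (\ref{psi}). One of $u,H$ vanishes at a finite $z$. Otherwise the orbit would tend to an equilibrium with $u=p=0$, which (\ref{con}) forbids for $h<1$. At that point $p>0$, so the crossing is transversal. Thus the values of $h$ for which $u$ vanishes strictly first, and those for which $H$ does, form two disjoint open sets. We now use $dH/du=\ga p$. In the first case (\ref{con}) gives
\[
h>\ga\int_0^1\sqrt{\max(S^2-h^2,0)}\,du ,
\]
which fails for small $h$. In the second case $p^2\le1-h^2+H^2$ gives ${\rm artanh}\,h\le\ga$, which fails for $h$ near 1. Since $(0,1)$ is connected, $u$ and $H$ vanish together for some $h$. Placing this point at $z=0$ and extending $u,H$ as odd functions, we obtain a wall.

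{\it Uniqueness.} Suppose two walls have $h_1<h_2$. As a function of $u$, $H_2-H_1$ is negative at $u=-1$ and positive at $u=1$. At each of its zeros, however, its derivative $\ga(p_2-p_1)$ is negative by (\ref{con}). This is impossible. For a given $h$ the wall is fixed by the stable curve.

From now on $\La$ has its tuned value. The wall is odd, $0<h<1$, and its tail decays as $\e^{-2k_*|y|}$ with
\begin{equation}
k_*\equiv m\ka=\sqrt{\om^2+\frac{\la v_0^2}2}-\om .
\label{kstar}
\end{equation}
The numbers $\hat c_n,\hat d_n$ produced by the recursion relations of \cite{I1} are the Taylor coefficients of this wall in the variable $t$.

\section{The wall in the complex plane}

We write $z=\xi+i\tau$ and $L=\pi/2\ka$. Constants denoted by $C$ may change from line to line. The following elementary form of Hopf's lemma is used several times.
\begin{quote}
(H) If $f$ is holomorphic and real at a point, and $\im f>0$ in a small open half-disc below that point, then $f'$ is real and negative there.
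\end{quote}
Indeed, the leading non-constant Taylor term must have a non-negative imaginary part in a half-plane of directions. It is therefore linear, with a negative coefficient.

\subsection{Two inequalities}

For real $z\ge0$ we define $w$ by $\e^w=(p+H)/(S+h)$. The constraint (\ref{con}) is then solved by
\begin{equation}
p\pm H=(S\pm h)\,\e^{\pm w},
\label{wdef}
\end{equation}
and (\ref{sys}) turns into
\begin{equation}
u'=S\cosh w+h\sinh w,\qquad w'=\ga u'+2u\sinh w .
\label{uw}
\end{equation}
The combination $D=\ga u-w$ obeys $D'=-2u\sinh w$. We shall prove that
\begin{equation}
0<\im w<\pi,\qquad \im D>0
\label{ineq}
\end{equation}
for $\xi\ge0$ and $0<\tau<L$. Note that (\ref{ineq}) implies $\im u>0$.

The proof rests on two algebraic facts, valid whenever $\im u>0$.
\begin{itemize}
\item[(a)] If $\im w=0$, then $w'\notin(-\infty,0]$. If $\im w=\pi$, then $w'\notin[0,\infty)$.
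\item[(b)] If $0<\im w<\pi$, then $D'\notin(-\infty,0]$.
\end{itemize}
To see (a), write the second equation of (\ref{uw}) as
\begin{equation}
w'=F(u,w)\equiv-\ga u^2\cosh w+2u\sinh w+\ga(\cosh w+h\sinh w).
\end{equation}
For real $w$ this quadratic in $u$ has a negative leading coefficient and, as $h<1$, a positive constant term. It therefore takes each value in $(-\infty,0]$ only at real $u$. The shift $w\to w+i\pi$ reverses its sign. For (b), both $u$ and $\sinh w$ lie in the upper half-plane, so their product is not in $[0,\infty)$.

Next we examine the three sides of the half-strip where the solution is already under control.

{\it Large $\xi$.} From (\ref{tail}) and (\ref{kappa}),
\[
w=-\frac{\ga\ka A}{1+\ka}\,\zeta+O(\zeta^2),\qquad
D=\ga-\frac{\ga A}{1+\ka}\,\zeta+O(\zeta^2).
\]
The coefficients are real, so the imaginary parts of the remainders are $O(|\zeta|\,|\im\zeta|)$. Since $\im\zeta<0$ for $0<\tau<L$, there is an $X$ such that the series converge and (\ref{ineq}) holds for all $\xi\ge X$, $0<\tau<L$.

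{\it The imaginary axis.} Here $u=iv$ and $H=ig$ with $v,g,p$ real, and
\[
v_\tau=p,\qquad g_\tau=\ga p^2,\qquad p_\tau=-\ga gp+2v(1+v^2).
\]
At a first zero of $p$ we would have $p_\tau>0$. Hence $p,v,g>0$ for $\tau>0$. By (\ref{wdef}) and (\ref{con}), $0<\im w<\pi/2$ and $|\e^{2w}|=(S-h)/(S+h)$ with $S\ge1$, so $w$ is bounded. Also
\[
0<\partial_\tau\im D=2v\,\im\sinh w\le Cv,\qquad \ga v=\im D+\im w .
\]
Thus $v$ grows at most exponentially. The solution exists for all $\tau>0$ and satisfies (\ref{ineq}).

{\it The real axis.} We have $w'>0$ at $z=0$ and for large $z$. At a zero of $w'$ in between, $u$ is the positive root of $F$, so $w''=p\,\partial_uF<0$. This is impossible at the largest zero. Hence $w'>0$ and $w<w(\infty)=0$ on $[0,\infty)$, and $D'>0$ for $z>0$. At the origin $D'=0$ but $D''=-2p\sinh w>0$. So $\partial_\xi\im D=\im D'>0$ for small $z$ with $\tau>0$, and the positivity of $\im D$ spreads from the imaginary axis into a small quarter-disc.

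We call $\theta\in(0,L]$ {\it good} if $u$ and $w$ continue holomorphically to the half-strip $\xi\ge0$, $0<\tau<\theta$, and satisfy (\ref{ineq}) there. The three paragraphs above show that small $\theta$ are good. The supremum of the good values is good, and we denote it by $\theta$ from now on. Let $E=\{\xi+i\theta:\xi\ge0\}$ be the upper edge.

\subsection{Singular points on the edge}

A point of $E$ is {\it regular} if $(u,p,H)$ continues holomorphically across it, and {\it singular} otherwise. Points with small $\xi$ or with $\xi\ge X$ are regular. We work in a thin rectangle below the remaining compact part of $E$, and put $\delta=\theta-\tau$.

Since $\im w$ is a bounded harmonic function, $|w'|\le C/\delta$. The first equation of (\ref{uw}) and $|\cosh w|\ge|\sinh w|-1$ give $(|S|-h)|\sinh w|\le|p|+|S|$. So for $|u|$ above a fixed value $u_0$,
\[
|2u\sinh w|\le\frac\ga2|p|+4|u| .
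\]
The second equation of (\ref{uw}) then gives $|u'|\le C(\delta^{-1}+|u|)$. Applying Gronwall's inequality to $\max(|u|,u_0)$ on vertical segments, we get
\begin{equation}
|u|\le C\log(1/\delta).
\label{logb}
\end{equation}
The coefficient in the linear equation for $\psi''$ in (\ref{psi}) is thus $O(\log^4\delta)$, which is integrable. Hence $\psi$ and $\psi'$ converge uniformly as $\delta\to0$ and extend continuously to $E$. They cannot vanish together, since $\psi$ would then vanish on a vertical segment.

Let $z_1\in E$. If $\psi(z_1)\ne0$, then $H$ is bounded below $z_1$, and $p=O(\log^2\delta)$ by (\ref{con}). So $u$, and then $p$, is bounded on the vertical segment. A bounded solution of the polynomial system (\ref{sys}) continues, and $z_1$ is regular.

If $\psi(z_1)=0$, then $\psi'(z_1)\ne0$ and the zero is isolated. {\it There are therefore only finitely many singular points.} Put $r=|z-z_1|$ and $\ell=\log(1/r)$. In a small closed half-disc below $z_1$, with $z_1$ removed, we have $H=O(1/r)$ and $|p|\le C/r+|u|^2$. On the vertical radius $|u|\le C\ell$ by (\ref{logb}). Along an arc of radius $r$, $u$ changes by $O(1)$ as long as $|u|\le r^{-1/2}$. Hence $|u|\le C\ell$ in the whole half-disc, and $\psi''=O(r\ell^4)$. Integrating this and using (\ref{con}), we find
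\begin{gather}
H=-\frac{1+O(r^2\ell^4)}{\ga(z-z_1)},\qquad p=\vep H\,\big(1+O(r^2\ell^4)\big),\nonumber\\
\vep\ga u=-\log\big(\vep(z-z_1)\big)+B+O(r^2\ell^4),
\label{local}
\end{gather}
with a sign $\vep=\pm1$ and a complex constant $B$. The logarithm is taken real on the side $z=z_1+\vep r$ of $E$. (The leading terms are the solution without potential given in Sec.3 of \cite{I3}.)

{\it The solution is real on that side of $z_1$.} To prove this, we first show that $B$ is real. From $\im u\ge0$ we get $\vep\,\im B\ge0$. On the other hand (\ref{wdef}) and (\ref{local}) give, at $z=z_1+\vep r$,
\[
\e^{-\vep w}=\frac{\ga r}2(u^2-1-\vep h)\big(1+O(r^2\ell^4)\big),\qquad
\im\e^{-\vep w}=\frac r\ga\big(\ell\,\im B+O(1)\big).
\]
As $0\le\im w\le\pi$, we have $\vep\,\im\e^{-\vep w}\le0$, and so $\vep\,\im B\le0$. Thus $B$ is real, and
\[
\mu(r)=\sup_{0<r_1\le r}|\im u(z_1+\vep r_1)|
\]
tends to zero with $r$. Along $E$, (\ref{psi}) gives
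\[
\partial_\xi\big(|\psi|^2\,\im H\big)=\ga|\psi|^2\,\im S^2,\qquad |\im S^2|\le C\ell^3\mu(r).
\]
Here $|\psi|$ is comparable to $r$, and $|\psi|^2H\to0$ at $z_1$. Integration yields $|\im H|\le Cr\ell^3\mu(r)$. The imaginary part of (\ref{con}),
\[
2\,\re p\;\im p=\im S^2+2\,\re H\;\im H ,
\]
gives the same bound for $|\im p|$. One more integration gives $\mu(r)\le Cr^2\ell^3\mu(r)$. Hence $\mu(r)=0$ for small $r$, and $u,p,H$ are real there.

\subsection{The width of the strip}

Suppose $\theta<L$. We claim that $u$ is not real at any regular point of $E$.

Assume it is real at $z_2$. Then $\re z_2>0$, and $p(z_2)$ is real by (H). If $S^2=h^2$ at $z_2$, then $H=\pm p$ is real. If not, $w$ is holomorphic at $z_2$ by (\ref{wdef}), and $0\le\im w\le\ga\,\im u=0$, so $H$ is again real. The solution of (\ref{sys}) is therefore real on the whole maximal interval $J\subset E$ of regular points containing $z_2$.

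Now $\im u>0$ at $\xi=0$ and, because $\theta<L$, also for $\xi\ge X$. So both ends of $J$ are singular points, and $|u|\to\infty$ at both. By (H), $u'<0$ on $J$. Hence $u$ runs from $+\infty$ to $-\infty$ and vanishes at some point of $J$. There $S=1$, so $w$ and $D$ are holomorphic and real, while $D'=-2u\sinh w=0$. This contradicts (H) and proves the claim.

By Subsec.4.2 each singular point is adjacent to an interval where $u$ is real. So $E$ has no singular point, and $\im u>0$ on all of $E$. Then $S\ne\pm h$, and $w$ is holomorphic on $E$. By (H), applied to $w$ and to $i\pi-w$, and by (a), the inequality $0<\im w<\pi$ remains strict on $E$. By (H) and (b), so does $\im D>0$. Since the part $0\le\xi\le X$ of $E$ is compact, a slightly larger $\theta$ is good. This contradiction shows
\[
\theta=L .
\]
By the symmetries $u(\bar z)=\overline{u(z)}$ and $u(-z)=-u(z)$, the wall is holomorphic in $|\tau|<L$, and $\im u>0$ in the upper half of this strip.

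On the edge $\tau=L$ the variable $\zeta$ is real and negative. The solution is thus real for large $\xi$, but it is not real at $\xi=0$. So this edge does carry a singular point, and the strip cannot be widened. Let $\xi_0+iL$, $\xi_0>0$, be the rightmost singular point. For $\xi>\xi_0$ the solution is real and, by (H), $u$ decreases from $+\infty$ to $1$. In particular $\vep=+1$ in (\ref{local}) at this point.

\subsection{The superposition formula}

By (\ref{local}) and (\ref{tail}), $\im u$ is a bounded harmonic function in $0<\tau<L$. It vanishes on the real axis and is continuous up to the upper edge except at finitely many points. It is therefore the Poisson integral of its values on that edge. The Poisson kernel of the strip \cite{Widder} is
\[
\frac\ka\pi\,\frac{\sin2\ka\tau}{\cosh2\ka\xi+\cos2\ka\tau}=\frac\ka\pi\,\im\tanh\ka z .
\]
Hence $u(z)$ differs by a constant from $\frac\ka\pi\int\im u(\xi+iL)\tanh\ka(z-\xi)\,d\xi$. The constant is zero because both functions are odd. Put
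\[
\rho(a)=\frac{k_*}\pi\,\im u(ma+iL),\qquad a_0=\frac{\xi_0}m .
\]
We arrive at our main result. {\it For all $\la,v_0,M>0$ the wall is}
\begin{equation}
\boxed{\ \Phi(y)=v_0\int_{-a_0}^{a_0}\rho(a)\,\tanh k_*(y-a)\,da,\qquad
\rho\ge0,\qquad\int_{-a_0}^{a_0}\rho\,da=1 .\ }
\label{super}
\end{equation}
The normalization follows from $y\to\infty$. The density is even and bounded. By (\ref{local}), $\im u$ jumps by $\pi/\ga$ at $\xi_0$, so that
\begin{equation}
\rho(a)\to\frac{k_*}\ga\qquad\mbox{as } a\uparrow a_0 .
\label{edge}
\end{equation}

\section{Precise range of vacuum parameters}

\subsection{Two monotone functions}

The wall covers $0\le u<1$ and the real solution on the upper edge covers $u>1$. By (\ref{tail}) they join analytically at $u=1$. Thus $q=p/S$ is a positive analytic function of $s=u^2\in[0,\infty)$, with $q(0)=\sqrt{1-h^2}$ and $q(1)=\ka$. A subscript $s$ denotes the derivative. From (\ref{sys}),
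\begin{equation}
Sq_s=q-\frac1q+\frac{\ga H}{2u},\qquad \frac{dH}{du}=\ga Sq .
\label{qeq}
\end{equation}
We show that
\begin{equation}
Y\equiv q\sqrt{2-s}\ \mbox{ decreases on }[0,2),\qquad q\ \mbox{ increases on }[0,1],
\label{mono}
\end{equation}
both strictly.

Put $b=\sqrt{s(2-s)}$ and $Z=2H/\ga b$. The second equation of (\ref{qeq}) says $(bZ)_s=Yb_s$, that is,
\begin{equation}
Z_s=\frac S{b^2}(Y-Z),\qquad \big(b(Y-Z)\big)_s=bY_s .
\label{Zeq}
\end{equation}
The first one becomes
\begin{equation}
P\equiv\frac{S\,Y_s}{2-s}=\alpha Y-\frac1Y+\frac{\ga^2}4Z,\qquad
\alpha=\frac1{2(2-s)}+\frac1{2(2-s)^2},
\label{Peq}
\end{equation}
and its derivative is
\begin{equation}
P_s=(\alpha+Y^{-2})Y_s+\alpha_sY+\frac{\ga^2S}{4b^2}(Y-Z).
\label{Ps}
\end{equation}

Consider first $0<s<1$, where $Y_s$ is a positive multiple of $P$. The function $W=\alpha_sb^2/S$ is positive and increasing. With $K=WY+\ga^2(Y-Z)/4$ we have
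\[
P_s=(\alpha+Y^{-2})Y_s+\frac S{b^2}K,\qquad
K_s=\Big(W+\frac{\ga^2}4\Big)Y_s-\frac S{b^2}K+(W_s+\alpha_s)Y .
\]
As a linear system for $(P,K)$, this has positive off-diagonal coefficients and a positive source. If $P\ge0$ and $K\ge0$ at some point, both stay so and $P$ increases strictly. This contradicts $P(1)=0$. Hence $P\ge0$ forces $K<0$, and in particular $P_s<0$ at every zero of $P$. If now $P(s_1)\ge0$ for some $s_1$, it follows that $P>0$ on $(0,s_1)$. Then $Y>Z$ at $s_1$ by (\ref{Zeq}), so $K(s_1)>0$, a contradiction. Thus $Y_s<0$ on $(0,1)$.

At $s=1$ we have $P_s=-Y_s$, and (\ref{Ps}) gives $Y_s<0$. Suppose $Y_s$ has a first zero in $(1,2)$. Between $s=1$ and that zero $P>0$. At the zero $Y<Z$ by (\ref{Zeq}) and $S<0$, so (\ref{Ps}) gives $P_s>0$. This is impossible, and the first half of (\ref{mono}) is proved.

It follows that $p=SY/\sqrt{1+S}$ decreases on $(0,1)$. So does $H/u$, which is the mean of $\ga p$ over $[0,u]$. By (\ref{qeq}),
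\[
(Sq_s)_s=(1+q^{-2})\,q_s+\frac\ga2\Big(\frac Hu\Big)_s .
\]
If $q_s\le0$ somewhere in $(0,1)$, then $Sq_s$ becomes negative and keeps decreasing, although it vanishes at $s=1$. This proves the second half.

\subsection{The cosmological term and the thickness}

We have $h=\ga\int_0^1Sq\,du=\frac\ga2\int_0^1Y\,db$. Replacing $q$ and $Y$ by their end values gives
\begin{equation}
\frac23\ga\sqrt{1-h^2}<h<\frac23\ga\ka,\qquad
\frac12\ga\ka<h<\frac\ga{\sqrt2}\sqrt{1-h^2}.
\label{four}
\end{equation}
Define $\beta=3\ga^2(1-h^2)/h^2$. The first and the last inequality give
\begin{equation}
\boxed{\ \La=-\frac{\la v_0^6}{4v_0^2+\beta M^3},\qquad 6<\beta<\frac{27}4 .\ }
\label{Lbound}
\end{equation}
Neither constant can be improved. For $\ga\to0$, the first pair in (\ref{four}) gives $h/\ga\to2/3$, so $\beta\to27/4$, in agreement with the perturbative result \cite{LY}. For $\ga\to\infty$ we use $P(0)\le0$. With $Z(0)=Y(0)=\sqrt{2(1-h^2)}$ and $\alpha(0)=3/8$, (\ref{Peq}) turns this into $h^2/(1-h^2)\ge\ga^2/2-1/4$. Hence $\beta\to6$.

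The other two inequalities of (\ref{four}), together with (\ref{kappa}), fix the thickness:
\begin{equation}
1+\frac{v_0^2}{3M^3}<\frac{\la v_0^2}{2k_*^2}<1+\frac{4v_0^2}{9M^3},\qquad
\frac{v_0^2}{6M^3}<\frac\om{k_*}<\frac{2v_0^2}{9M^3}.
\label{kbound}
\end{equation}

\subsection{The spread of the kinks}

By (\ref{tail}), the point $u=1-\epsilon$ on the real axis and the point $u=1+\epsilon$ on the upper edge have real parts whose difference tends to zero with $\epsilon$. Integrating $dz=du/p$ along both lines gives the principal value
\begin{equation}
k_*a_0=\ka\xi_0={\rm PV}\!\int_0^\infty\frac\ka q\,\frac{du}{1-u^2}.
\label{pv}
\end{equation}
By (\ref{mono}), $\ka/q$ is smaller than $\sqrt{2-u^2}$ for $u<1$ and larger for $1<u<\sqrt2$. For $u>\sqrt2$ the integrand is negative. With $u=\sqrt2\sin\phi$ we obtain
\begin{equation}
k_*a_0<{\rm PV}\!\int_0^{\sqrt2}\frac{\sqrt{2-u^2}}{1-u^2}\,du
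={\rm PV}\!\int_0^{\pi/2}\Big(1+\frac1{\cos2\phi}\Big)d\phi=\frac\pi2 .
\label{spread}
\end{equation}

This bound is approached as $\ga\to\infty$. In that limit $h\to1$ and $\ga^2(1-h^2)\to2$, while $\ga\ka\to2$ by (\ref{kappa}). So $Y(0)/Y(1)\to1$, and $Y/\ka\to1$ uniformly on $[0,1]$. Suppose $k_*a_0\le x_1<\pi/2$ along a sequence $\ga\to\infty$. In the variable $x=k_*y$, a subsequence of the measures in (\ref{super}) converges weakly to a probability measure on $[-x_1,x_1]$. The limiting profile $U(x)$ satisfies
\[
(2-U^2)\,U_x^2=(1-U^2)^2
\]
on the real axis. By its integral formula $U$ continues to the half-line $\re x>x_1$, $\im x=\pi/2$, where it is real and decreases to 1. The equation persists there and excludes $U=\sqrt2$. But integrating it as in (\ref{pv}) and (\ref{spread}) shows that $U=\sqrt2$ is reached at $\re x=\pi/2>x_1$. Hence $k_*a_0\to\pi/2$.

\section{Convergence of the series}

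The map $t=\tanh ky$ takes the strip $|\im y|<\pi/4k$ conformally onto the unit disc. The wall is holomorphic for $|\im y|<\pi/2k_*$, and both $\Phi$ and $\si_y$ are unbounded near $y_0=a_0+i\pi/2k_*$. There are four cases.

\medskip
{\it Case 1) $k<k_*/2$.} The image of $y_0$ lies inside the unit disc. Both series (\ref{series}) have radius of convergence less than 1, and they diverge for large real $|y|$.

\medskip
{\it Case 2) $k=k_*/2$.} Both radii equal 1, and the series converge for every finite real $y$. By (\ref{local}), however, $|\si_y|$ grows like $1/(1-|t|)$ along the radius towards $\tanh ky_0$. So $\hat c_n$ does not tend to zero, and the first sum in (\ref{bc}) diverges.

\medskip
{\it Case 3) $k>k_*/2$, $k\ne k_*$.} Put $\nu=k_*/k$, so that $0<\nu<2$ and $\nu\neq1$. The wall is holomorphic in the region
\[
\Big|\arg\frac{1+t}{1-t}\Big|<\min\Big(\pi,\frac\pi\nu\Big).
\]
This region contains the closed unit disc except $t=\pm1$, and its opening angle at these two points exceeds $\pi$. For such a function the transfer theorem (\cite{FO}; \cite{FS}, Theorem VI.5) states that the two points contribute additively to the coefficient of $t^j$. A term $(1\mp t)^\nu$ contributes $(\pm1)^jj^{-1-\nu}(1+o(1))/\Gamma(-\nu)$, and a remainder $O(|1\mp t|^{\nu_1})$ contributes $O(j^{-1-\nu_1})$. Near $t=1$ we insert $\zeta=((1-t)/(1+t))^\nu$ in (\ref{tail}), and near $t=-1$ we use oddness. The result is
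\begin{equation}
\hat d_n\sim-\frac{A}{4^\nu\,\Gamma(-\nu)}\;n^{-1-\nu},\qquad \hat c_n=O(n^{-1-2\nu}).
\label{alg}
\end{equation}
Both series converge absolutely and uniformly on the whole axis, and (\ref{bc}) holds. The series for $\Phi$ converges only at an algebraic rate.

\medskip
{\it Case 4) $k=k_*$.} Put $\chi=\tanh k_*a$ and $\chi_0=\tanh k_*a_0$. The mean of the two kinks centered at $\pm a$ is $(1-\chi^2)t/(1-\chi^2t^2)$. Expanding (\ref{super}) in $t$ and using (\ref{edge}), we find
\begin{equation}
\hat d_n=\int_{-a_0}^{a_0}\rho(a)(1-\chi^2)\chi^{2n}\,da\ \sim\ \frac2\ga\,\frac{\chi_0^{2n+1}}{2n+1}\qquad(n\to\infty).
\label{mom}
\end{equation}
The coefficients are positive and decreasing. Dropping the first $N$ terms multiplies the integrand of the sum by $(\chi t)^{2N}$. With (\ref{spread}) this gives, for all real $y\ne0$ and $N\geq1$,
\begin{equation}
0<1-\frac{v_0}{\Phi(y)}\sum_{n=0}^{N-1}\hat d_n\,t^{2n+1}<\chi_0^{2N}<\Big(\tanh\frac\pi2\Big)^{2N}<0.842^N .
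\label{err}
\end{equation}
By Subsec.5.3, no ratio smaller than $\tanh^2(\pi/2)$ works for all $\ga$. The series for $\si_y$ also converges in $|t|<1/\chi_0$, because $3M^3\,d\si_y/dt=k(1-t^2)(d\Phi/dt)^2$.

\medskip
We conclude that {\it the series (\ref{series}) and (\ref{bc}) all converge if and only if $k>k_*/2$, and all converge geometrically if and only if $k=k_*$.} In every case the series for $\Phi$ has a finite radius of convergence in $t$. Bounded ratios $d_{2n+1}/d_1$ would make it entire, so the assumption of \cite{I1} fails for all parameter values.

\section{The Planck mass and published values}

\subsection{The Planck mass}

By (\ref{con}), $h^2-H^2=S^2(1-q^2)$. Hence $({\rm artanh}(H/h))'=\ga hq^2/(1-q^2)$. By (\ref{mono}) and (\ref{kappa}) this lies between $\ga(1-h^2)/h$ and $2\ka$. By (\ref{four}), $\ga(1-h^2)/h>2h/\ga>\ka$. Therefore
\begin{equation}
\om\tanh k_*y<\si_y<\om\tanh2k_*y\qquad(y>0).
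\end{equation}
The 4D Planck mass, $M_{pl}^2=M^3\int_{-\infty}^\infty\e^{-2\si}dy$, is then bounded in terms of the Euler beta function:
\begin{equation}
\frac{M^3}{2k_*}\,{\rm B}\Big(\frac\om{2k_*},\frac12\Big)<M_{pl}^2<\frac{M^3}{k_*}\,{\rm B}\Big(\frac\om{k_*},\frac12\Big).
\label{planck}
\end{equation}
For $v_0^2\ll M^3$ we have $\om\ll k_*$ by (\ref{kbound}), and both sides are asymptotic to the thin-wall value $M^3/\om$. For $v_0^2\sim M^3$, (\ref{planck}) makes quantitative the estimate $M_{pl}^2\sim M^3/k$ on which the hierarchy analysis of \cite{I1} is based.

\subsection{Comparison with published values}

We set $M=1$ here. The numerical solution $(\la,v_0,\La)=(100,\,1,\,-9.4440537)$ of \cite{I2} corresponds to $\beta\approx6.59$. The seven-term truncation of \cite{I3}, with $k=1$, gave $(2.88,\,1,\,-0.272)$ and $(1.49925,\,1.6,\,-1.50825)$, which correspond to $\beta\approx6.59$ and $6.44$. All lie in the window (\ref{Lbound}).

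In \cite{I1,I3} the two conditions (\ref{bc}) are counted as independent, so that they fix $k$ as well as $\La$. Sec.6 shows that the exact conditions do not fix $k$, since both hold for every $k>k_*/2$. Inserting the two parameter sets of \cite{I3} in (\ref{kstar}) gives $k_*/k\approx1.01$ and $0.97$. Those truncated computations thus selected a $k$ close to the unique value with geometric convergence.

\section{Discussion and conclusion}

For the quartic Higgs potential, gravity changes the kink in two ways. It increases the thickness from $1/m$ to $1/k_*$, and it spreads the center, with a positive weight, over an interval shorter than $\pi/k_*$. In the complex plane the pole of the flat kink is replaced by logarithmic singularities, whose distance from the real axis is still fixed by the decay rate of the tail. No expansion in $v_0^2/M^3$ was used. The series solution of \cite{I1} is thereby established at every strength of gravity, and its free scale $k$ has the distinguished value (\ref{kstar}).

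In ${\cal D}\ge3$ space-time dimensions the field equations again reduce to (\ref{sys}) and (\ref{con}), with $\ga^2=({\cal D}-1)v_0^2/(({\cal D}-2)M^{{\cal D}-2})$. All statements made in the dimensionless variables hold unchanged.

We have treated only the flat monotone wall, and we have not obtained $\rho$ in closed form. Its moments (\ref{mom}) follow from the recursion relations of \cite{I1} once $\La$ is known. Fact (a) of Subsec.4.1 uses that $S$ is quadratic in $u$. Whether a similar positivity holds for other potentials, or for curved walls, remains open.

\begin{thebibliography}{99}
\bibitem{RS1} L.~Randall and R.~Sundrum, Phys.Rev.Lett.\ {\bf 83} (1999) 3370, hep-ph/9905221.
\bibitem{RS2} L.~Randall and R.~Sundrum, Phys.Rev.Lett.\ {\bf 83} (1999) 4690, hep-th/9906064.
\bibitem{DFGK} O.~DeWolfe, D.Z.~Freedman, S.S.~Gubser and A.~Karch, Phys.Rev.\ {\bf D62} (2000) 046008, hep-th/9909134.
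\bibitem{Gremm} M.~Gremm, Phys.Lett.\ {\bf B478} (2000) 434, hep-th/9912060.
\bibitem{KT} A.~Kehagias and K.~Tamvakis, Phys.Lett.\ {\bf B504} (2001) 38, hep-th/0010112.
\bibitem{DFM} V.~Dzhunushaliev, V.~Folomeev and M.~Minamitsuji, ``Thick brane solutions'', arXiv:0904.1775.
\bibitem{I1} S.~Ichinose, ``A Solution of the Randall-Sundrum Model and the Mass Hierarchy Problem'', Class.Quantum Grav.\ {\bf 18} (2001) 421, hep-th/0003275.
\bibitem{I3} S.~Ichinose, ``Some Properties of Domain Wall Solution in the Randall-Sundrum Model'', hep-th/0107254.
\bibitem{I2} S.~Ichinose, ``Wall and Anti-Wall in the Randall-Sundrum Model and A New Infrared Regularization'', hep-th/0008245.
\bibitem{LY} H.~Lee and W.S.~l'Yi, ``Domain walls, stabilities, and the mass hierarchy of the Randall-Sundrum Model'', hep-th/0011144.
\bibitem{BM} K.A.~Bronnikov and B.E.~Meierovich, ``A general thick brane supported by a scalar field'', gr-qc/0402030.
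\bibitem{AAN} A.A.~Andrianov, V.A.~Andrianov and O.O.~Novikov, ``Localization of scalar fields on self-gravitating thick branes'', arXiv:1210.3698.
\bibitem{NRBSW} N.~Naghshineh, W.C.~Reinberger, N.S.~Barlow, M.A.~Samaha and S.J.~Weinstein, ``On the use of asymptotically motivated gauge functions to obtain convergent series solutions to nonlinear ODEs'', arXiv:2206.01536.
\bibitem{CL} E.A.~Coddington and N.~Levinson, {\it Theory of Ordinary Differential Equations}, McGraw-Hill, 1955, Chap.13.
\bibitem{Widder} D.V.~Widder, ``Functions harmonic in a strip'', Proc.Amer.Math.Soc.\ {\bf 12} (1961) 67.
\bibitem{FO} P.~Flajolet and A.~Odlyzko, SIAM J.Discrete Math.\ {\bf 3} (1990) 216.
\bibitem{FS} P.~Flajolet and R.~Sedgewick, {\it Analytic Combinatorics}, Cambridge University Press, 2009.
\end{thebibliography}
\end{document}
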